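# On the existence and stability of hairy black holes and solitons with prescribed boundary values in anti-de Sitter Einstein-Yang-Mills theories with compact semisimple gauge groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Dirichlet problem at infinity for static, spherically symmetric, purely magnetic Einstein-Yang-Mills fields in four dimensions, for every compact semisimple gauge group and every cosmological constant $\Lambda<0$. For a regular action of the rotation group, any non-zero asymptotic values of the gauge field functions are attained by a nodeless soliton, and by a nodeless non-extremal black hole of each horizon radius. For irregular actions, solitons and black holes exist for all boundary values outside a set of codimension at least two. Above an explicit horizon radius there are no exceptions, while below it we show that exceptions can occur. The solutions minimise the mass and are linearly stable under spherically symmetric perturbations. We assume neither that they are close to a known solution nor that $|\Lambda|$ is large.

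*Keywords*: Hairy black holes, Solitons, Semisimple gauge group, Anti-de Sitter, Existence, Stability

## 1. Introduction

The first solitons [1] and hairy black holes [2] of Einstein-Yang-Mills (EYM) theory were asymptotically flat and had gauge group $SU(2)$. They form discrete families, and they are unstable, as are their analogues for larger groups [3]. For a general compact gauge group, Oliynyk and Künzle developed the local existence theory at $\Lambda=0$, first for the *regular* actions of the rotation group on the bundle [4] and then for the *irregular* ones [5].

In anti-de Sitter (adS) space there are continuous families of solutions. For $\mathfrak{su}(2)$, some have a nodeless gauge field function and are stable [6, 7]. Baxter and Winstanley proved existence for $\mathfrak{su}(N)$ [8], and stability near embedded $\mathfrak{su}(2)$ solutions when $|\Lambda|$ is large [9]. Baxter [10] proved existence for any compact semisimple group with a regular action, and later extended this to dyonic and topological solutions [11]. Without symmetry assumptions, Chruściel, Delay and Klinger constructed solutions close to vacuum ones [12].

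These existence theorems are perturbative: they apply near a known solution, or as $|\Lambda|\to\infty$. They do not determine which boundary values occur at a given $\Lambda$ and horizon radius. Irregular actions, and stability for a general group, are both left open in [10]. Moreover, the numerical work of Breitenlohner, Lavrelashvili and Maison [13] indicates that nodeless solutions can be unstable, so some further principle is needed to select stable ones.

We select them by minimising the mass with the boundary value of the gauge field held fixed. This gives stable solitons, and stable black holes of every radius, for every $\Lambda<0$ and every action compatible with a regular centre. The boundary value need only avoid a set of codimension at least two (Theorems 11 and 13).

Reduced mass functionals are familiar from gravitating monopoles [14, 15], and their relation to the pulsation equations is explained in [16]. Minimisation at fixed horizon radius has also been studied recently for scalar hair [17]. The difficulty here is that a minimiser might have a singular centre, or an extremal horizon larger than the horizon prescribed. Most of our work goes into excluding these possibilities.

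Sections 2 and 3 give the field equations and boundary conditions, and Section 4 collects the Lie algebra results we need. We construct minimisers in Section 5 and examine their inner boundary in Section 6. The main theorems are proved in Section 7, and Section 8 contains our conclusions.

## 2. Spherically symmetric connections and the field equations

Let $G$ be compact, semisimple, connected and simply connected, with complexified Lie algebra $\mathfrak g$. Let $c$ be conjugation with respect to the compact form, and let $(\,,)$ be a positive multiple of the Killing form on each simple factor. We put $X^*=-c(X)$ and use the real inner product $X\cdot Y=\frac12\mathrm{Re}(X^*,Y)$, with norm $|\ |$. It satisfies $[X,Y]\cdot Z=X\cdot[Z,Y^*]$.

An action of $SU(2)$ on the bundle is labelled by an element $W_0=W_0^*\ne0$. Write $V_n$ for the eigenspaces of $\mathrm{ad}\,W_0$, and set $V=V_2$ and $d=\dim_{\mathbb R}V$. As in [5, 10], we assume that $W_0$ is an *$A_1$-vector*: there is $e\in V$ with $[e,e^*]=W_0$. This is necessary for a regular centre. The residual gauge algebra is $\mathfrak k=\{\xi\in V_0:\xi^*=-\xi\}$. Its connected group $K$ acts orthogonally on $V$, and we abbreviate $[\xi,w]$ to $\xi w$.

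The metric and connection are
$$ds^2=-\mu S^2dt^2+\mu^{-1}dr^2+r^2d\Omega^2,\qquad \mathcal A=W_1d\theta+(W_2\sin\theta+W_3\cos\theta)d\phi,$$
where $\mu=1-2m/r+r^2/\ell^2$, $\ell^2=-3/\Lambda$ and $W_3=-\frac i2W_0$. The gauge field is described by $w=-W_1-iW_2\in V$. Define
$$F=W_0-[w,w^*],\qquad P(w)=\tfrac14|F|^2,\qquad B(w)=\tfrac12\mathrm{Hess}\,P(w).$$
Expanding $P(w+v)$ gives
$$\nabla P=-[F,w],\qquad v\cdot Bv=\tfrac14\big|[v,w^*]+[w,v^*]\big|^2-\tfrac12[F,v]\cdot v.\tag{1}$$

We also use
$$f=\frac r2+\frac{r^3}{2\ell^2},\qquad h=2f'-\frac{2P}{r^2},\qquad A=\mu S,\qquad p=Aw'.$$
In this notation the field equations [10, 11] read
$$m'=\mu|w'|^2+\frac P{r^2},\qquad \frac{S'}S=\frac{2|w'|^2}r,\qquad p'=\frac{S\nabla P}{2r^2},\qquad w'\cdot\xi w=0\quad(\xi\in\mathfrak k).\tag{2}$$
They imply
$$(rA)'=Sh,\qquad r\mu'=h-\mu-2\mu|w'|^2,\qquad Lw=\tfrac12\nabla P,\tag{3}$$
where $L=r^2\mu\,\partial_r^2+r(h-\mu)\partial_r$.

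The action is *regular* if $W_0$ lies in an open Weyl chamber. In that case $V$ is spanned by root vectors $\mathbf e_j$ whose roots $\alpha_j$ are linearly independent, and no difference $\alpha_i-\alpha_j$ is a root [18]. For $w=\sum\omega_j\mathbf e_j$, the element $F$ then lies in the Cartan subalgebra and depends only on the $|\omega_j|$. The last two equations in (2) become
$$(A\omega_j')'=-\frac{Sq_j}{2r^2}\,\omega_j,\qquad \mathrm{Im}(\bar\omega_j\omega_j')=0,\qquad\text{with } q_j=\alpha_j(F)\in\mathbb R.\tag{4}$$

Finally, we define $Q>0$ and $r_c>0$ by
$$Q^2=\tfrac12|W_0|^2=r_c^2\left(1+3r_c^2/\ell^2\right).$$
These are the charge and the extremal radius of the Reissner-Nordström-adS solution $w\equiv0$.

## 3. Boundary conditions

A *global solution* is a solution of (2) on $(r_0,\infty)$, with $\mu>0$, which obeys the conditions below. It is a soliton if $r_0=0$ and a black hole if $r_0>0$.

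### 3.1. Origin

Let $\mathcal Z=P^{-1}(0)$. For $e\in\mathcal Z$, the elements $W_0,e,e^*$ span a copy of $\mathfrak{sl}(2)$. Let $V^k$ be the part of $V$ lying in the spin $k$ isotypic component of $\mathfrak g$. Then $V$ is the orthogonal sum of the $V^k$, $k=1,2,\dots$. At a regular centre we require, for some $e\in\mathcal Z$,
$$w=e+\sum_k r^{k+1}u_k(r),\qquad m=r^3\hat m(r),\qquad S(0)>0,\tag{5}$$
where $u_k(r)\in V^k$, and $u_k$, $\hat m$ and $S$ are smooth up to $r=0$. This is the form of the local solutions in [4, 10].

### 3.2. Event horizon

We require $w$, $m$ and $S$ to be smooth up to $r_0$, with $\mu(r_0)=0$, $\mu'(r_0)>0$ and $S(r_0)>0$.

### 3.3. Infinity

Put $z=1/r$ and $\eta=z^2\mu=\ell^{-2}+z^2-2mz^3$. The first three equations in (2) become
$$\frac{dw}{dz}=-\frac p{S\eta},\quad \frac{dp}{dz}=-\frac{S\nabla P}2,\quad \frac{dm}{dz}=-\frac{|p|^2}{S^2\eta}-P,\quad \frac{dS}{dz}=-\frac{2z^3|p|^2}{S\eta^2}.\tag{6}$$
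This system is analytic and non-singular at $z=0$. We require the solution to extend there, with $S=1$. We call $a=w(\infty)$ the *boundary value* and $m(\infty)$ the *mass*.

## 4. Necessary results on the potential $P$

**Lemma 1.** *For all $w\in V$ we have $w\cdot\nabla P\ge2|w|^2(|w|^2/Q^2-1)$. At a critical point of $P$, we have $F\cdot W_0=|F|^2$ and $2P\le Q^2$.*

**Proof.** Since $W_0\cdot[w,w^*]=2|w|^2$, equation (1) gives $w\cdot\nabla P=|[w,w^*]|^2-2|w|^2$. The Cauchy-Schwarz inequality gives $|[w,w^*]|\ge2|w|^2/|W_0|$, and the first claim follows. At a critical point $F\cdot[w,w^*]=[F,w]\cdot w=0$. Hence $F\cdot W_0=|F|^2$, and so $|F|\le|W_0|$. $\Box$

In particular $\mathcal Z$ is compact. The first two parts of the next lemma are essentially in [4]; we include a short proof.

**Lemma 2.** *Let $e\in\mathcal Z$.*

1. *$B(e)$ preserves each $V^k$, and its eigenvalues there belong to $\{0,k(k+1)\}$. Its kernel is $\mathfrak ke$.*
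2. *The remainder $\mathcal N(v)=\frac12\nabla P(e+v)-B(e)v$ consists of quadratic and cubic terms. In each monomial of its $V^k$ component, the spins of the factors sum to at least $k$.*
3. *For $w$ near $\mathcal Z$ we have $|\nabla P|^2\ge6P$, and $v\cdot B(w)v\ge0$ whenever $v\perp\mathfrak kw$.*

**Proof.** By (1), $2B(e)v=[e,[e^*,v]]+Tv$, where $Tv=-[e,[e,v^*]]$. The maps $*$, $\mathrm{ad}\,e$ and $\mathrm{ad}\,e^*$ preserve spin. On $V^k$ the first term is $k(k+1)v$, and $T^2=(\mathrm{ad}\,e)^2(\mathrm{ad}\,e^*)^2=k^2(k+1)^2$. This gives the eigenvalues.

If $v\in V^k$ lies in the kernel, (1) shows that $\xi=[v,e^*]\in\mathfrak k$, and $\xi e=k(k+1)v$. Conversely, $\mathfrak ke$ lies in the kernel because $P$ is $K$-invariant.

Part 2 follows from the Clebsch-Gordan rule and the formula
$$2\mathcal N(v)=[[v,v^*],e]+\big[[v,e^*]+[e,v^*]+[v,v^*],v\big].$$

For part 3, any point near $e$ is $K$-equivalent to $e+v$ with $v\perp\mathfrak ke$ small. On this subspace $B(e)\ge2$, so $|\nabla P|^2\ge(8-O(|v|))P$. If the second assertion failed along a sequence $w_n\to e\in\mathcal Z$, a limit of unit vectors would give a unit vector $v\perp\mathfrak ke$ with $v\cdot B(e)v\le0$. This is impossible. $\Box$

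The function $P$ is the squared norm of a moment map. The following argument is in the spirit of Kirwan and Ness [19].

**Lemma 3.** *Let $w$ be a critical point with $P(w)>0$. Then $\mathrm{ad}\,F$ has a positive eigenvalue on $V$, and $B(w)$ has at least two negative eigenvalues, counted with multiplicity.*

**Proof.** The operator $\mathrm{ad}\,F$ is self-adjoint and preserves each $V_n$. Let $V^-\subset V$ be the sum of its eigenspaces with eigenvalue $\le0$. Note that $w\in V^-$. We claim that $[V_0,w]+V^-\ne V$.

Let $K_{\mathbb C}$ be the complexification of $K$, with Lie algebra $V_0$. Since $[V_0,e]=V$ for $e\in\mathcal Z$, the orbit $K_{\mathbb C}e$ is Zariski open, hence dense. If the claim were false, the action map $K_{\mathbb C}\times V^-\to V$ would be a submersion at $(1,w)$. Then $V^-$ would meet $K_{\mathbb C}e$.

The non-positive eigenspaces of $\mathrm{ad}\,F$ in $V_0$ form a parabolic subalgebra. Its group $\Pi$ preserves $V^-$, and $K_{\mathbb C}=\Pi K$ by the Iwasawa decomposition. Thus $V^-$ would contain some $\tilde e\in Ke\subset\mathcal Z$. Lemma 1 then gives the contradiction
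$$0<|F|^2=F\cdot W_0=F\cdot[\tilde e,\tilde e^*]=[F,\tilde e]\cdot\tilde e\le0.$$

The orthogonal complement of $[V_0,w]+V^-$ is therefore a non-zero complex subspace. Each $v\ne0$ in it satisfies $[v,w^*]=0$ and $[F,v]\cdot v>0$. By (1), $v\cdot Bv<0$. $\Box$

## 5. The mass functional and its minimisers

Fix $r_0\ge0$ and $a\in V$. Let $\mathcal C(r_0,a)$ be the set of pairs $(\rho,w)$ such that $\rho\ge r_0$, the function $w:(\rho,\infty)\to V$ is locally absolutely continuous with limit $a$ at infinity, and
$$S_w(r)=\exp\left(-\int_r^\infty\frac{2|w'|^2}s\,ds\right)>0\qquad\text{for all }r>\rho.$$
No condition is imposed at $\rho$. With $S=S_w$, define
$$M[\rho,w]=f(\rho)+\int_\rho^\infty\left[(1-S)f'+\frac{SP(w)}{r^2}\right]dr\in[0,\infty].\tag{7}$$

When $M$ is finite we define $A$, and hence $\mu=A/S$ and $m=f-r\mu/2$, by
$$rA(r)=\int_\rho^rSh\,ds=2\big(M[r,w]-M[\rho,w]\big).\tag{8}$$
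The two Einstein equations in (2) then hold almost everywhere, and
$$Sm+(1-S)f=f(\rho)+\int_\rho^r\left[(1-S)f'+\frac{SP}{s^2}\right]ds.\tag{9}$$
So $M=m(\infty)$ whenever $w'=O(r^{-2})$. In particular, any global solution with boundary value $a$ and inner radius at least $r_0$ belongs to $\mathcal C(r_0,a)$, and $M$ is its mass.

The integrand in (7) is increasing in $S$ where $h<0$, so the usual lower semicontinuity argument does not apply. Allowing $\rho$ to move overcomes this.

**Lemma 4.** *Let $(\rho,w)\in\mathcal C(r_0,a)$, and let $\vartheta:(\rho,\infty)\to[0,1]$ be non-decreasing with limit $1$. Then for some $\tilde\rho\ge\rho$, the number $M[\tilde\rho,w]$ is at most the right-hand side of (7) with $S$ replaced by $\vartheta S_w$.*

**Proof.** Put $\rho_t=\inf\{r:\vartheta(r)>t\}$. The expression is affine in $\vartheta$, so by Tonelli's theorem it equals $\int_0^1M[\rho_t,w]\,dt$. $\Box$

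**Proposition 5.** *$M$ attains a finite minimum on $\mathcal C(r_0,a)$. Every minimiser satisfies $|w|\le\max(Q,|a|)$.*

**Proof.** The pair $(r_0+1,a)$ has finite $M$. Take a minimising sequence $(\rho_n,w_n)$ with $M\le C$, and extend $S_n=S_{w_n}$ by zero to $(0,\rho_n]$. Then $M$ is the integral over $(0,\infty)$ of the integrand in (7).

Since $S_n$ is monotone, $(1-S_n)f\le C$. Choose $R$ with $f(R)>2C$. For $r\ge R$ we obtain
$$S_n(r)\ge\tfrac12,\qquad \int_r^\infty\frac{|w_n'|^2}s\,ds\le\frac C{f(r)}.\tag{10}$$
The Cauchy-Schwarz inequality on dyadic intervals now gives $|w_n(r)-a|\le C'r^{-1/2}$ for $r\ge R$, uniformly in $n$.

By Helly's theorem, a subsequence of $S_n$ converges pointwise to a monotone function $\bar S$, with $\bar S(\infty)=1$. Let $\rho=\inf\{r:\bar S(r)>0\}\in[r_0,R]$. On compact subsets of $(\rho,\infty)$, the $w_n$ are eventually defined and bounded in $H^1$. A further subsequence converges locally uniformly, and weakly in $H^1_{\rm loc}$, to a function $w$ with $w(\infty)=a$.

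Weak lower semicontinuity gives $S_w(r_2)/S_w(r_1)\le\bar S(r_2)/\bar S(r_1)$ for $\rho<r_1<r_2\le\infty$. So $\vartheta=\bar S/S_w$ is non-decreasing with limit $1$. By Fatou's lemma, (7) evaluated with $\bar S$ is at most $\inf M$. Lemma 4 now supplies a minimiser.

For the bound, let $\tilde w$ be the radial projection of a minimiser $w$ onto the ball of radius $\max(Q,|a|)$. Then $|\tilde w'|\le|w'|$, and by Lemma 1, $P(\tilde w)<P(w)$ wherever $\tilde w\ne w$. If this happened anywhere, Lemma 4 applied to $\tilde w$ with $\vartheta=S_w/S_{\tilde w}$ would give a smaller value of $M$. $\Box$

For a minimiser, (8) shows that $A\ge0$ and that $A\sim r^2/\ell^2$ at infinity. If $A$ has zeros in $(\rho,\infty)$, we may replace $\rho$ by the largest of them without changing $M$ or $A$. We call a minimiser *reduced* if $A>0$ on $(\rho,\infty)$.

**Proposition 6.** *A reduced minimiser is a smooth solution of (2) on $(\rho,\infty)$. It obeys the conditions at infinity, with mass $M$. If $\rho>0$, then*
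$$p(r)=\int_\rho^r\frac{S\nabla P}{2s^2}\,ds.\tag{11}$$

**Proof.** Let $\psi$ be smooth, with $\psi'$ compactly supported in $(\rho,\infty)$. If $\rho=0$, suppose also that $\psi=0$ near $0$. The variation of $S$ in the direction $\psi$ is $-S\int_r^\infty4s^{-1}w'\cdot\psi'\,ds$. Since $w$ is bounded we may differentiate under the integral in (7). Fubini's theorem and (8) give
$$\frac d{d\epsilon}M[\rho,w+\epsilon\psi]\Big|_{\epsilon=0}=\int_\rho^\infty\left(2p\cdot\psi'+\frac{S\nabla P\cdot\psi}{r^2}\right)dr.\tag{12}$$
This vanishes when $\psi(\infty)=0$. We obtain the equation for $p$, and also $p(\rho+)=0$ if $\rho>0$. Since $A$ is continuous and positive, the solution is smooth.

Next let $\xi\in\mathfrak k$ and consider $\exp(\epsilon\chi\xi)w$, where $\chi'\in C_c^\infty(\rho,\infty)$ and $\chi(\infty)=0$. This variation leaves $P$ unchanged, and the same calculation gives $\int\chi'\,p\cdot\xi w\,dr=0$. As $\chi'$ is arbitrary, the last equation in (2) follows.

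At infinity $p'=O(r^{-2})$, so $w'$ and $m'$ are also $O(r^{-2})$. All the variables in (6) therefore have limits at $z=0$, and (9) gives $m(\infty)=M$. $\Box$

## 6. Regularity proofs at the inner boundary

Throughout this section, $(\rho,w)$ is a reduced minimiser.

### 6.1. Regularity at the origin: $\rho=0$

**Proposition 7.** *If $\rho=0$, the solution has a regular centre (5).*

**Proof.** Since $S$ is non-decreasing and $h\le2f'$, equation (8) gives
$$0<\mu\le1+r^2/\ell^2,\qquad 0\le m<f.$$
We work in $r<\ell/2$, where $f'<1$ and $\nu=\sqrt\mu<2$.

*Step 1: $x=\sqrt P/r$ is bounded.* By (1), $|\nabla P|\le2C\sqrt P$ along the solution, for some $C$. Hence $rx'\ge-C|w'|-x$ where $x>0$. Put $x_0=\max(C,8)$. Wherever $x\ge x_0$ we have $h\le-x^2$, and (3) gives
$$-r\nu'\ge\frac{x^2}{2\nu}+\nu|w'|^2\ge x|w'|+\frac{x^2}8\ge C|w'|+x.$$
So $(x-\nu)'\ge0$ there. It follows that if $x-\nu>x_0$ at some radius, this persists up to $\ell/2$. But (8) shows that $h(r_1)>0$ for some $r_1<\ell/2$, and then $x(r_1)<1$. Therefore $x\le x_0+2$ on $(0,r_1)$.

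*Step 2: improved decay of $P$.* By Step 1, $w$ approaches $\mathcal Z$ as $r\to0$. Since $w'\perp\mathfrak kw$, Lemma 2 gives, on some interval $(0,r_2]$,
$$LP=\tfrac12|\nabla P|^2+2r^2\mu\,w'\cdot Bw'\ge3P.$$
For $\gamma=9/4$ and $r_2$ small, we also have
$$Lr^\gamma=\big(\gamma(\gamma-2)\mu+\gamma h\big)r^\gamma\le\big(\tfrac{45}{16}+O(r^2)\big)r^\gamma\le3r^\gamma.$$
Choose $C_1>0$ so that $y=P-C_1r^\gamma$ is negative at $r_2$. Then $Ly\ge3y$, so $y$ has no positive interior maximum. Since $y\to0$ at the origin, $y\le0$. Thus $P=O(r^{9/4})$, $\nabla P=O(r^{9/8})$ and $h=1+O(r^{1/4})$.

*Step 3: decay of $w'$.* Now $|p'|\le CSr^{-7/8}$, so $p$ has a limit at $0$. Suppose this limit is non-zero. Then $|w'|=|p|/A$ is bounded below near $0$, which forces $S\to0$. But then $m'\ge|p|^2/(S^2\mu)\to\infty$, contradicting $0\le m<f$. Hence $p(0+)=0$.

Since $S$ increases and $r^{-7/8}$ decreases, Chebyshev's integral inequality and (8) give, for small $r$,
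$$|p|\le8Cr^{-7/8}\int_0^rS\,ds,\qquad A\ge\frac1{2r}\int_0^rS\,ds.$$
So $w'=O(r^{1/8})$. It follows that $S(0)>0$, that $\mu=1+O(r^{1/4})$, and that $v=w-e=O(r^{9/8})$ for some $e\in\mathcal Z$.

*Step 4: the exact orders.* Expand $v$ in an eigenbasis of $B(e)$ adapted to the $V^k$. The component $v_i$ has spin $k_i$ and eigenvalue $n_i(n_i+1)$, where $n_i\in\{0,k_i\}$. By (3),
$$r^2v_i''-n_i(n_i+1)v_i=R_i\equiv\mu^{-1}\big[(1-\mu)n_i(n_i+1)v_i+(\mu-h)rv_i'+\mathcal N_i(v)\big].\tag{13}$$
Suppose that, for some $\sigma\ge9/8$ and all $i$,
$$|v_i|+r|v_i'|=O(r^{\sigma_i}),\qquad \sigma_i=\min(\sigma,k_i+1).$$
Lemma 2 gives $\mathcal N_i=O(r^{\sigma_i+1})$, so $R_i=O(r^{\sigma_i+1/4})$. The homogeneous solutions of (13) are $r^{n_i+1}$ and $r^{-n_i}$, and Step 3 excludes those with exponent at most $1$. By variation of constants, the supposition holds with $\sigma+1/4$ in place of $\sigma$. Starting from $\sigma=9/8$, the exponent $\sigma_i+1/4$ is never an integer, so no logarithms appear.

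After finitely many steps we obtain $v_i=\beta_ir^{k_i+1}+O(r^{k_i+5/4})$, together with the differentiated estimate. Here $\beta_i=0$ if $n_i=0$.

*Step 5: smoothness.* Suppose that all the functions $v_i/r^{k_i+1}$ and $v_i'/r^{k_i}$ are $C^j$ up to $r=0$. Step 4 gives this for $j=0$. Then $|w'|^2/r^2$, $P/r^4$ and $S$ are $C^j$. So is $m/r^3$, because
$$Sm=\int_0^rS\left[(1+s^2/\ell^2)|w'|^2+P/s^2\right]ds.$$
By Lemma 2, $R_i=r^{k_i+2}g_i$ with $g_i\in C^j$, and
$$v_i=\beta_ir^{k_i+1}+\frac1{2n_i+1}\int_0^r\left(r^{n_i+1}s^{-n_i}-r^{-n_i}s^{n_i+1}\right)s^{k_i}g_i(s)\,ds.$$
Thus $v_i/r^{k_i+1}$ and $v_i'/r^{k_i}$ are combinations of constants and of terms $r^{-l}\int_0^rs^lg_i\,ds$ with $l\ge0$. These terms are $C^{j+1}$, and induction completes the proof. $\Box$

### 6.2. Regularity at the event horizon: $\rho>0$

We use a version of the autonomous variables of [13, 20]. Let $d\tau=dr/\sqrt\mu$, denote $d/d\tau$ by a dot, and put
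$$N=S\sqrt\mu,\qquad \kappa=\dot N/N,\qquad \nu=\sqrt\mu,\qquad U=\dot w.$$
Equations (2) and (3) give the constraint
$$2r\kappa\nu+\nu^2-h-2|U|^2=0\tag{14}$$
and the system
$$\begin{gathered}\dot w=U,\qquad \dot U=-\kappa U+\frac{\nabla P}{2r^2},\qquad \dot r=\nu,\qquad \dot\nu=\kappa\nu-\frac{2|U|^2}r,\\ \dot\kappa=\frac3{\ell^2}+\frac{2|U|^2}{r^2}+\frac{2P}{r^4}-\kappa^2-\frac{2\kappa\nu}r.\end{gathered}\tag{15}$$
The last equation is obtained by differentiating (14). The left-hand side of (14) is a first integral of (15).

**Proposition 8.** *If $\rho>0$, one of the following holds.*

1. *$\rho=r_0$, and this is a regular non-extremal event horizon.*
2. *$\rho\le r_c$. As $r\to\rho$ we have $\tau\to-\infty$, and $(w,U,r,\nu,\kappa)$ converges to an equilibrium $(w_*,0,\rho,0,\kappa_*)$ of (15), with $\nabla P(w_*)=0$, $P(w_*)>0$ and $\kappa_*>0$.*

In the second case we call the minimiser *degenerate*.

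**Proof.** By (8), $A\to0$ and $N^2=SA\to0$ as $r\to\rho$. Put $J=r^2\dot N=r^2N\kappa$. From (15),
$$\dot J=NE,\qquad E=3r^2/\ell^2+2|U|^2+2P/r^2>0.$$
If $J\le0$ anywhere, then $N$ decreases from the value $0$ at $\rho$, which is absurd. So $J>0$, and $J$ has a limit $J_0\ge0$ at $\rho$.

We work on $(\rho,\rho+1]$. Since $d(J^2)/d(N^2)=r^2E\ge3\rho^4/\ell^2$, the function $\kappa$ has a positive lower bound. Also $p=NU$ and $|\dot p|\le CN=C\dot N/\kappa$. Using $p(\rho+)=0$, we find
$$|U(r)|\le C\sup_{(\rho,r)}\kappa^{-1}.\tag{16}$$

*Case $J_0>0$.* Here $\kappa\to\infty$, so $U\to0$. By (14), $2J/r=Sh-A+2S|U|^2$, and hence $Sh\to2J_0/\rho$. As $h$ is bounded and $S$ is monotone, both have positive limits. Equations (8) and (11) give
$$w'(r)=r\,\frac{\int_0^1\big(S\nabla P/2s^2\big)\,dt}{\int_0^1Sh\,dt},$$
with the integrands evaluated at $s=\rho+t(r-\rho)$. So $w'$ is bounded, and $w$ extends continuously to $\rho$. The same formula shows that if $w$ and $S$ are $C^j$ up to $\rho$, then they are $C^{j+1}$. The horizon is therefore regular, with $\mu'(\rho)=h(\rho)/\rho>0$.

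If $\rho>r_0$, extend $w$ as a constant to $(\rho-\epsilon,\rho]$. This lowers $M$ by $\frac12\int_{\rho-\epsilon}^\rho Sh\,dr$, which is positive for small $\epsilon$. Hence $\rho=r_0$.

*Case $J_0=0$.* By (16), $U$ and $E$ are bounded. So $J\le CN$, and $\kappa$ is bounded above. Since $\log N\to-\infty$, we have $\tau\to-\infty$. By (14), $\nu$ is bounded too.

The backward limit set of the orbit is thus compact and invariant, and lies in $r=\rho$. On this set, (15) and (14) give in turn $\nu=0$, $U=0$, $\nabla P=0$ and $h=0$. The last equation says $P=P_*\equiv\rho^2f'(\rho)>0$, so $\rho\le r_c$ by Lemma 1. On the limit set we also have $\dot\kappa=\kappa_*^2-\kappa^2$, where $\kappa_*^2=3/\ell^2+2P_*/\rho^4$. The only complete solution lying between positive bounds is $\kappa=\kappa_*$.

It remains to prove that $w$ converges, for which we follow the method of [21]. Put
$$D=|U|+|\nabla P|,\qquad H=P-P_*-r^2|U|^2+\epsilon\,U\cdot\nabla P.$$
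For $\epsilon>0$ small and $\tau$ sufficiently negative,
$$\dot H=2r(r\kappa-\nu)|U|^2+\epsilon\left(\frac{|\nabla P|^2}{2r^2}-\kappa U\cdot\nabla P+2U\cdot BU\right)\ge c_1D^2$$
with $c_1>0$. Since $H(-\infty)=0$, we have $H\ge0$.

The Łojasiewicz inequality [22] gives $|P-P_*|^\delta\le C|\nabla P|$ near the compact set of critical points at level $P_*$, for some $\delta\in[\frac12,1)$. Hence $H^\delta\le CD$. Where $H>0$ this gives $|U|\le C\frac d{d\tau}H^{1-\delta}$. If $H$ vanishes at some $\tau$, then $U=0$ at all earlier times. In either case $|U|$ is integrable near $-\infty$, and $w$ converges. $\Box$

## 7. Global existence arguments

For fixed $\ell$, let $\mathcal X\subset V$ be the set of $a$ such that $\mathcal C(r_0,a)$ contains a degenerate minimiser for some $r_0\ge0$. We first show that this set is small.

**Proposition 9.** *Let the action be regular, and let $a=\sum a_j\mathbf e_j$ with every $a_j\ne0$. Then each reduced minimiser has $\omega_j/a_j>0$ on $[\rho,\infty]$ for all $j$, and $a\notin\mathcal X$.*

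**Proof.** After a constant gauge transformation, all the $a_j$ are positive. By (4), the phase of $\omega_j$ is locally constant away from its zeros. Replacing each $\omega_j$ by $|\omega_j|$ therefore changes neither $P$ nor, almost everywhere, $|w'|$. The result is again a reduced minimiser, so it is smooth and solves (4). A zero of $|\omega_j|$ would be a double zero of a solution of a linear equation, and would force $a_j=0$. Hence $\omega_j>0$ on $(\rho,\infty)$.

Suppose the minimiser is degenerate. The eigenvalues of $\mathrm{ad}\,F$ on $V$ are the $q_j$, so Lemma 3 gives some $j$ with $q_j(w_*)>0$. Since $w_*$ is critical, $\omega_j\to0$ as $r\to\rho$. However, (11) gives
$$A\omega_j'=-\int_\rho^r\frac{Sq_j\omega_j}{2s^2}\,ds<0$$
near $\rho$. A positive function cannot decrease from the value zero, so $a\notin\mathcal X$.

At a regular horizon, the same formula gives $|\omega_j'(r)|\le C\sup_{[\rho,r]}\omega_j$ near $\rho$. So $\omega_j(\rho)=0$ would imply that $\omega_j$ vanishes nearby. At a regular centre, $[V_0,e]=V$ and $V_0$ is the Cartan subalgebra, so no component of $e$ vanishes. $\Box$

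**Proposition 10.** *For any action, $\mathcal X$ has Hausdorff dimension at most $d-2$.*

**Proof.** Consider an equilibrium as in Proposition 8. Since $\partial h/\partial r>0$, the constraint (14) defines an invariant manifold near it, with coordinates $(w,U,\nu,\kappa)$. The linearisation of (15) on this manifold has eigenvalues $\kappa_*$, $-2\kappa_*$, and the roots $\lambda$ of
$$\lambda^2+\kappa_*\lambda=b_i/\rho^2,\qquad i=1,\dots,d,$$
where the $b_i$ are the eigenvalues of $B(w_*)$. If $b_i\ge0$, exactly one root has non-negative real part. If $b_i<0$, neither does. By Lemma 3, at most $d-1$ eigenvalues have non-negative real part.

The centre-unstable manifold theorem [23] now provides an open neighbourhood $\mathcal O$ of the equilibrium, and a $C^1$ manifold $\mathcal W$ of dimension at most $d-1$, such that $\mathcal W$ contains every backward half-orbit lying in $\mathcal O$. Countably many such neighbourhoods cover all these equilibria. By Proposition 8, each degenerate minimiser has a backward half-orbit in one of the corresponding manifolds $\mathcal W$.

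Along this half-orbit $\dot r>0$. It therefore crosses a level $r=q$, with $q$ rational, at a point where $dr|_{T\mathcal W}\ne0$. For each $\mathcal W$ and $q$, the points of $\mathcal W$ with these two properties form a $C^1$ manifold of dimension at most $d-2$.

Finally, (6) is non-singular along the minimiser for $0\le z\le1/q$. So $w(\infty)$ is a smooth function of the data at $r=q$, on an open set containing the data of all these minimisers. Thus $\mathcal X$ is covered by countably many $C^1$ images of manifolds of dimension at most $d-2$. $\Box$

### 7.1. Global existence of solutions with prescribed boundary values

**Theorem 11.** *Let $W_0$ be any $A_1$-vector, and let $\ell>0$, $r_0\ge0$ and $a\in V$. Assume any one of the following:*

- *(a) the action is regular, and $a_j\neq0$ for all $j$;*
- *(b) $r_0>r_c$;*
- *(c) $a$ lies outside the set $\mathcal X$, which is independent of $r_0$ and has Hausdorff codimension at least two.*

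*Then there is a global solution with boundary value $a$. It is a soliton if $r_0=0$, and otherwise a non-extremal black hole of horizon radius $r_0$. Its mass is the minimum of $M$ on $\mathcal C(r_0,a)$, and every minimiser is such a solution. In case (a), no $\omega_j$ has a zero in $[r_0,\infty]$. For fixed $\ell$ and $r_0$, the minimiser is unique for almost every $a$.*

**Proof.** Proposition 5 gives a minimiser. Take any minimiser and reduce it. The result is not degenerate: this follows from Proposition 9 in case (a), from Proposition 8 in case (b), and by definition in case (c). By Propositions 6, 7 and 8, it is a global solution with inner radius $r_0$. In particular, the reduction did not move $\rho$. The absence of zeros is part of Proposition 9, and the bound on $\mathcal X$ is Proposition 10.

For uniqueness, let $\mathcal M(a)$ be the minimum, defined for all $a\in V$. On a bounded set of values of $a$, we may choose $C$ and $R$ in (10) uniformly. Let $\chi$ be smooth, equal to $0$ for $r\le R$ and to $1$ for $r\ge2R$. For a minimiser $(\rho,w)$ at $a$, put $\Phi(v)=M[\rho,w+\chi v]$, where $|v|\le1$.

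By (10), $\log(S_{w+\chi v}/S_w)$ is a polynomial in $v$ with uniformly bounded coefficients, and it vanishes for $r\ge2R$. Together with the bounds on $w$ and $M$, this bounds $\nabla\Phi$ uniformly. Since $\mathcal M(a+v)\le\Phi(v)$, with equality at $v=0$, the function $\mathcal M$ is locally Lipschitz. It is therefore differentiable almost everywhere.

At a point of differentiability outside $\mathcal X$, equation (12) gives $\nabla\mathcal M(a)=\nabla\Phi(0)=2p(\infty)$. Every minimiser then has the same data
$$(w,p,m,S)=\big(a,\tfrac12\nabla\mathcal M(a),\mathcal M(a),1\big)$$
for (6) at $z=0$, so they all coincide. $\Box$

The next result shows that the exceptional boundary values cannot simply be dropped from the theorem. It also shows that the threshold in (b) is sharp for small $\ell$.

**Proposition 12.** *Suppose $3\ell\le r_0\le r_c$, which is possible whenever $252\,\ell^2\le Q^2$. Then no non-extremal black hole of horizon radius $r_0$ has $a=0$.*

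**Proof.** Consider any non-extremal black hole of this radius, with $\tau=0$ at the horizon. Since $h(r_0)>0$ and $r_0\le r_c$, we have $w(r_0)\ne0$. Since $m>0$ and $r\ge3\ell$, we have $\nu/r<11/(10\ell)$.

Now $\kappa\to+\infty$ at the horizon, and (15) gives $\dot\kappa>0$ whenever $\kappa=9/(10\ell)$. Hence $\kappa>9/(10\ell)$ everywhere.

Put $\zeta=-\frac d{d\tau}\log|w|$, so that $\zeta(0)=0$. By Lemma 1, $w\cdot\nabla P\ge-2|w|^2$. As long as $w\ne0$, (15) therefore gives
$$\dot\zeta\le\zeta^2-\kappa\zeta+r^{-2}.$$
The right-hand side is negative at $\zeta=1/(3\ell)$, so $|w|\ge|w(r_0)|e^{-\tau/3\ell}$. As $\tau=\ell\log r+O(1)$ at infinity, $|w|$ decays no faster than $r^{-1/3}$. But $a=0$ would imply $w=O(r^{-1})$. $\Box$

### 7.2. Linear stability of the solutions

In temporal gauge, a time-dependent spherically symmetric connection has one further term $b\,dr$, with $b\in\mathfrak k$. Write $\mathcal D=\partial_r+b$. The equations we need are [3, 18]
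$$\partial_tm=2\mu\,\partial_tw\cdot\mathcal Dw,\qquad \frac{S'}S=\frac2r\left(|\mathcal Dw|^2+\frac{|\partial_tw|^2}{A^2}\right),$$
$$\partial_t\left(\frac{\partial_tw}A\right)=\mathcal D(A\mathcal Dw)-\frac{S\nabla P}{2r^2},\qquad \partial_t\left(\frac{r^2\partial_tb}S\right)\cdot\xi=-A\,\mathcal Dw\cdot\xi w\quad(\xi\in\mathfrak k).$$
The remaining equations are constraints, which only restrict the perturbations further.

We linearise about a static solution, with $\psi=\delta w$. The first equation gives $\delta m=2\mu w'\cdot\psi$, up to a static term that is absent for modes of non-zero frequency. The second gives $(\delta S/S)'=4w'\cdot\psi'/r$. Put $\Gamma=4r^{-1}A\,w'\otimes w'$. Eliminating the metric perturbations, we find
$$\begin{aligned}A^{-1}\partial_t^2\psi&=\big(A(\psi'+bw)\big)'+A\,bw'-\big(r^{-2}SB+\Gamma'\big)\psi,\\ r^2S^{-1}\partial_t^2b\cdot\xi&=-A\big[(\psi'+bw)\cdot\xi w+w'\cdot\xi\psi\big].\end{aligned}$$

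This system contains both the gravitational and the sphaleronic sector. It has the form $\partial_t^2(\psi,b)=-\mathcal U(\psi,b)$. On smooth perturbations compactly supported in $(r_0,\infty)$, the operator $\mathcal U$ is symmetric for the squared norm $\int(A^{-1}|\psi|^2+r^2S^{-1}|b|^2)\,dr$. Its quadratic form is
$$\mathcal E=\int_{r_0}^\infty\Big[A|\psi'+bw|^2+2A\,w'\cdot b\psi+\psi\cdot\big(r^{-2}SB+\Gamma'\big)\psi\Big]dr.$$

We call the solution *linearly stable* if $\mathcal E\ge0$. The Friedrichs extension of $\mathcal U$, which corresponds to the usual condition $\delta w(\infty)=0$ [9, 13], is then non-negative. There are consequently no exponentially growing modes.

**Theorem 13.** *Every minimiser in Theorem 11 is linearly stable.*

**Proof.** We identify $\mathcal E$ with a second variation of the mass, as in [16]. Given compactly supported $(\psi,b)$, let $g_\epsilon(r)\in K$ solve $g_\epsilon^{-1}g_\epsilon'=\epsilon b$, with $g_\epsilon=1$ for large $r$. Put $w_\epsilon=g_\epsilon(w+\epsilon\psi)$. Then $(r_0,w_\epsilon)\in\mathcal C(r_0,a)$ and $P(w_\epsilon)=P(w+\epsilon\psi)$. Since $w'\cdot bw=0$,
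$$|w_\epsilon'|^2=|w'|^2+2\epsilon\,w'\cdot\psi'+\epsilon^2\big(|\psi'+bw|^2+2w'\cdot b\psi\big)+O(\epsilon^3).$$

Let $m_\epsilon=m+\epsilon m_1+\epsilon^2m_2+O(\epsilon^3)$ be the mass function defined by (8). It agrees with $m$ between $r_0$ and the support of the perturbation. At first order, the first equation in (2) gives $(Sm_1)'=(2p\cdot\psi)'$, so $m_1=2\mu w'\cdot\psi$. At second order it gives
$$(Sm_2)'=A|\psi'+bw|^2+2A\,w'\cdot b\psi+r^{-2}S\,\psi\cdot B\psi-2\psi\cdot\Gamma\psi'.$$
Integrating the last term by parts, we obtain $Sm_2=\mathcal E$ beyond the support. There (9) gives
$$0\le M[r_0,w_\epsilon]-M[r_0,w]=S(m_\epsilon-m)=\epsilon^2\mathcal E+O(\epsilon^3).$$
Hence $\mathcal E\ge0$. $\Box$

## 8. Conclusions

We have proved global existence for spherically symmetric adS EYM theory without a small parameter. In the regular case, [10] obtains nodeless solutions near embedded ones and as $|\Lambda|\to\infty$. Theorem 11 obtains them for every $\Lambda<0$, every horizon radius including zero, and all non-zero asymptotic values of the gauge field functions.

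The theorem also covers every irregular action defined by an $A_1$-vector, apart from a set of boundary values of codimension at least two. Theorem 13 shows that the solutions are linearly stable, for every gauge group and every $\Lambda<0$.

Several questions remain. For irregular actions we have bounded the dimension of the exceptional set but have not identified it. Our uniqueness statement concerns minimisers only, and the numerical results of [13] suggest that other nodeless solutions can exist. Finally, we have not treated dyonic backgrounds, non-spherical perturbations or non-linear stability.
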